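\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ess}{\mathrm{Ess}}
\newcommand{\R}{\mathbb{R}}

\title{A dual approach for beating one half\\ with static prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who knows the valuations of her buyers posts one price per item, once and for all. The buyers then arrive in an adversarial order and break ties adversarially. For XOS valuations, half of the optimal social welfare can always be guaranteed in this way, while $2/3$ cannot be exceeded even for unit-demand valuations. Cohen-Addad, Eden, Feldman and Fiat posed the problem of closing this gap. Eden, Feige and Feldman obtained the ratio $22/43$ for unit-demand buyers with values in $\{0,1\}$, but it remained open whether one half can be beaten for general unit-demand buyers.

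We show that it can be, and in fact for all gross substitutes valuations: static prices guaranteeing a $0.502$ fraction of the optimum always exist and can be found in polynomial time. The proof is built on a perturbed optimal dual solution of the welfare maximization problem. For XOS valuations we close the gap by showing that $1/2$ is best possible. We also improve the bound for binary unit-demand buyers, that is, for max-min greedy matching, from $22/43$ to $44/81$.
\end{abstract}

\section{Introduction}

In a combinatorial market, indivisible items are to be distributed among buyers who assign values to bundles. The quality of a distribution is measured by its social welfare, the total value that the buyers receive. One of the simplest ways of running such a market is to attach a price to each item and to let the buyers come one by one, each taking a bundle for which her value exceeds the price by as much as possible. If the prices are never changed, then they are called static.

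Even a seller who knows all the valuations faces two sources of uncertainty: she controls neither the order of the buyers, nor the choice of a buyer among equally good bundles. Walrasian prices offer no protection against these. They support an optimal allocation when ties are resolved in a coordinated way, but otherwise the welfare may drop to zero. There is a safer alternative, which is to sell each item for half of its contribution to an optimal allocation. A sold item then yields half of its contribution as revenue, and an unsold one leaves the other half to its intended buyer as utility. Hence half of the optimal welfare is obtained whatever happens.

The same ratio is achievable, and is optimal, when the seller only knows a distribution over the valuations. The subject of this paper is whether complete information allows her to do better.

\paragraph{Related work.}

Kelso and Crawford~\cite{KC} proved that Walrasian prices exist for gross substitutes valuations, and Gul and Stacchetti~\cite{GS} described the smallest and the largest such prices. The difficulties caused by ties were pointed out in~\cite{CEFF,HMRRV}. The guarantee of $1/2$ by static prices is due to Feldman, Gravin and Lucier~\cite{FGL}. It holds for XOS valuations, a class containing all submodular, and hence all gross substitutes and unit-demand valuations.

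Cohen-Addad et al.~\cite{CEFF} gave a market with three unit-demand buyers in which static prices cannot guarantee more than $2/3$ of the optimum, and asked for closing the gap between $1/2$ and $2/3$ under complete information. When the buyers are unit-demand and all values are $0$ or $1$, the question is known as the max-min greedy matching problem. For this case, Eden, Feige and Feldman~\cite{EFF} proved the lower bound $1/2+1/86=22/43$, and obtained bounds approaching $5/9$ for Hamiltonian graphs and for regular graphs of large degree. The problem of the adversary and a fractional variant were studied in~\cite{CTX}. Ezra et al.~\cite{EFRS} considered identical items. In that setting they achieved $2/3$ for submodular buyers, and proved the upper bounds $1-1/e$ for XOS and $1/2$ for subadditive buyers. Static prices can achieve the optimum in gross substitutes markets with a unique optimal allocation~\cite{CEFF,PLW}, and in certain markets with two matroid rank valuations~\cite{BKK}. To the best of our knowledge, no ratio above $1/2$ was known for arbitrary unit-demand markets, and no upper bound below $1-1/e$ for XOS markets.

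A parallel line of research allows the prices to change between arrivals~\cite{CEFF,BEF,BBS}. Our starting point is the dual approach of B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} to this dynamic model. By perturbing the valuations, they select an optimal dual solution whose only ties are those forced by different optimal allocations. They then use it as a price vector, with small corrections given by an ordering of the items.

\paragraph{Our contribution.}

We decide whether static prices can beat one half for unit-demand, gross substitutes and XOS valuations. The answer is positive for the first two classes and negative for the third.

We first carry the idea of~\cite{BBS} over to static prices. Perturbing the valuations yields two optimal allocations and an almost optimal dual solution under which, apart from items of negligible price, every item having the same owner in both allocations is certain to be sold. The remaining ties cannot be resolved without updating the prices. However, an item with two different owners has two interested buyers, and we show that this allows us to obtain more than half of its value. As a first application, these two observations give the ratio $19/37>22/43$ for matroid rank valuations (Theorem~\ref{thm:rank}). For max-min greedy matching they can be combined in a single ordering, which gives $44/81>0.543$ (Theorem~\ref{thm:binary}).

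With general values, selling an item for certain is of little use if its dual price is low. We deal with such items by fixing their prices and passing to a smaller market. This leads to our main result: every gross substitutes market admits static prices that guarantee a $0.502$ fraction of the optimal welfare, and they can be computed in polynomial time (Theorem~\ref{thm:gs}). The result is new already for unit-demand buyers. We do not determine the best ratio for these two classes, which lies between $0.502$ and $2/3$.

For XOS valuations we do determine the best ratio: it is exactly $1/2$ (Theorem~\ref{thm:xos}). In the worst case, complete information is therefore of no help in this class.
\medskip

Section~\ref{sec:prelim} collects the notation and the known results that we use. The two pricing lemmas are proved in Section~\ref{sec:dual}, and are illustrated on unweighted markets in Section~\ref{sec:unweighted}. Section~\ref{sec:gs} treats gross substitutes markets, and Section~\ref{sec:xos} contains the construction for XOS buyers.

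\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}

We write $\R_+$ for the set of non-negative reals, and $a^+\coloneqq\max\{a,0\}$ for $a\in\R$. Set difference and symmetric difference are written as $X-Y$ and $X\triangle Y$, and braces around singletons are omitted, as in $X+s$ or $X-s$. The \emph{characteristic vector} of $X$ is $\chi_X$. For $x\in\R^S$ and $X\subseteq S$, we let $x(X)\coloneqq\sum_{s\in X}x(s)$. Vectors are compared coordinatewise. A set function $f$ is \emph{submodular} if $f(X+s)-f(X)\geq f(Y+s)-f(Y)$ whenever $X\subseteq Y$ and $s\notin Y$. We need the following basic property of such functions~\cite{Edm}.

\begin{thm}[Edmonds]\label{thm:edmonds}
Let $f\colon 2^S\to\R$ be submodular with $f(\emptyset)=0$, and let $x\in\R^S$ satisfy $x(Z)\leq f(Z)$ for every $Z\subseteq S$. Then there is a vector $y\geq x$ such that $y(Z)\leq f(Z)$ for every $Z\subseteq S$ and $y(S)=f(S)$.
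\end{thm}

Such a vector can be found in polynomial time by increasing the coordinates one at a time, using submodular function minimization; see~\cite{Sch}.

\paragraph{Market model.}

A market has a finite set $S$ of \emph{items} and a finite non-empty set $T$ of \emph{buyers}. Buyer $t$ has a \emph{valuation} $v_t\colon 2^S\to\R_+$, which is monotone and satisfies $v_t(\emptyset)=0$. An \emph{allocation} of $X\subseteq S$ is a partition $(X_t)_{t\in T}$ of $X$ into possibly empty sets, and its \emph{welfare} is $\sum_t v_t(X_t)$. The maximum welfare of an allocation of $X$ is denoted by $\opt(X)$. We write $\opt\coloneqq\opt(S)$, and call an allocation of $S$ \emph{optimal} if its welfare is $\opt$.

At prices $p$, the \emph{utility} of a bundle $Y$ for buyer $t$ is $v_t(Y)-p(Y)$. A bundle of maximum utility among all subsets of $S$ is a \emph{demand set} of $t$. For $X\subseteq S$, we define
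\[
u_t^p(X)\coloneqq\max\{v_t(Y)-p(Y)\mid Y\subseteq X\}\qquad\text{and}\qquad U^p(X)\coloneqq\sum_{t\in T}u^p_t(X).
\]
The seller knows the valuations and posts \emph{static prices} $p\in\R_+^S$. Then the buyers arrive one by one. If $X$ is the set of unsold items when $t$ arrives, then she buys a subset of $X$ of utility $u^p_t(X)$. We say that $p$ \emph{guarantees} $\alpha$ if the total value of the purchased bundles is at least $\alpha$ for every arrival order and every way of breaking ties. In particular, the order may depend on $p$. The seller can withhold an item by giving it a \emph{prohibitive} price, that is, one larger than $\max_t v_t(S)$.

A valuation $v$ is \emph{unit-demand} if $v(X)=\max_{s\in X}v(s)$ for $X\neq\emptyset$, and \emph{binary unit-demand} if in addition $v(s)\in\{0,1\}$ for every item. It is \emph{XOS} if it is the maximum of finitely many non-negative additive functions.

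\paragraph{Gross substitutes valuations.}

A valuation is \emph{gross substitutes} if for all $p,q\in\R^S$ with $p\leq q$ and every demand set $D$ at $p$, some demand set at $q$ contains $\{s\in D\mid p(s)=q(s)\}$.\footnote{It is equivalent to require this for non-negative prices only. Indeed, by monotonicity, the demand sets at $p$ are those demand sets at $p^+$ that contain all items of negative price.} The class includes unit-demand valuations and matroid rank functions, and it is clearly closed under adding a non-negative additive function. A \emph{gross substitutes market} is one in which all valuations belong to this class; similar terms are used for the other classes. The next property is well known, see~\cite{AM}. We include its short proof.

\begin{lem}\label{lem:sub}
If $v_t$ is gross substitutes and $p\in\R^S_+$, then $u_t^p$ is monotone and submodular. In particular, $v_t=u_t^0$ is submodular.
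\end{lem}
\begin{proof}
Monotonicity is clear. Let $X\subseteq Y$ and $s\notin Y$. We may assume that $\mu\coloneqq u_t^p(Y+s)-u_t^p(Y)$ is positive. Raise the price of $s$ by $\mu$, and make the prices outside $Y+s$ prohibitive. Then some demand set contains $s$. By the gross substitutes property, this remains true if we also make the prices in $Y-X$ prohibitive. The resulting demand set is a subset of $X+s$ containing $s$, and its utility at the new prices is at least $u_t^p(X)$. Hence $u_t^p(X+s)\geq u_t^p(X)+\mu$.
\end{proof}

The dual of the welfare maximization problem is to minimize $p(S)+U^p(S)$ over $p\in\R_+^S$. In a gross substitutes market the minimum equals $\opt$, and the optimal dual solutions are the Walrasian prices. The largest of them has an explicit description~\cite{GS}.

\begin{thm}[Gul and Stacchetti]\label{thm:GS}
In a gross substitutes market, let
\[
\pi(s)\coloneqq\opt-\opt(S-s)\qquad\text{for }s\in S.
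\]
If $(S_t)_{t\in T}$ is any optimal allocation, then $S_t$ is a demand set of $t$ at prices $\pi$ for every $t\in T$.
\end{thm}

Throughout the paper, $\pi$ denotes this vector. In statements about running time, the valuations are integer-valued and are given by value oracles, and polynomial means polynomial in $|S|$, $|T|$ and the bit length of the values. Demand sets and optimal allocations of gross substitutes markets can be computed in polynomial time; see the survey~\cite{PL}.

\section{Static prices and optimal dual solutions}
\label{sec:dual}

All markets in this section are gross substitutes markets.

\subsection{Certified values}

Call an item $s$ \emph{essential} at prices $p$ if some buyer has $s$ in all of her demand sets, or equivalently, if $U^p(S-s)<U^p(S)$. The set of essential items is denoted by $\ess(p)$. We define the \emph{certified value} of $p\in\R^S_+$ as
\[
g(p)\coloneqq\min\{p(S-Z)+U^p(Z)\mid Z\subseteq S-\ess(p)\}.
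\]
The following lemma refines the decomposition of welfare into revenue and utility that is used in~\cite{FGL}.

\begin{lem}\label{lem:cert}
Every price vector $p\in\R_+^S$ guarantees $g(p)$.
\end{lem}
\begin{proof}
Consider any run of the market. Let $Z$ be the set of items left at the end, and let $X_t\supseteq Z$ be the set of items available to $t$. The revenue is $p(S-Z)$, and the utility of $t$ is $u^p_t(X_t)\geq u^p_t(Z)$. Hence the welfare is at least $p(S-Z)+U^p(Z)$.

It remains to check that no $s\in Z$ is essential. As $t$ did not buy $s$, we have $u_t^p(X_t)=u_t^p(X_t-s)$. By Lemma~\ref{lem:sub}, this implies $u_t^p(S)=u_t^p(S-s)$, and this holds for every $t$.
\end{proof}

We will bound certified values in two ways. First, we always have
\begin{equation}\label{eq:ess}
g(p)\geq p(\ess(p)).
\end{equation}
Second, call $p$ \emph{secure} if $U^p(Z)\geq p(Z)$ for every $Z\subseteq S$. A secure vector satisfies $g(p)\geq p(S)$.

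\subsection{Pairs of optimal allocations}

Let $(S_t)_{t\in T}$ and $(S'_t)_{t\in T}$ be optimal allocations, possibly equal. Their \emph{common part} $R$ and their \emph{common value} $W$ are defined by
\[
R_t\coloneqq S_t\cap S'_t,\qquad R\coloneqq\bigcup_{t\in T}R_t,\qquad W\coloneqq\sum_{t\in T}v_t(R_t).
\]
The first pricing lemma states that, for a suitable pair, the dual prices of the common part can be collected almost entirely. It is our counterpart of the choice of the dual solution in~\cite{BBS}, and is likewise obtained by solving the dual of a perturbed problem.

\begin{lem}\label{lem:dual}
For every $\varepsilon>0$, there exist two optimal allocations with common part $R$ and a vector $q\in\R_+^S$ such that $g(q)\geq\pi(R)-\varepsilon$.
\end{lem}
\begin{proof}
Let $m\coloneqq|S|$. Choose $\gamma>0$ such that $\gamma m(m+1)\leq\varepsilon$ and every non-optimal allocation of $S$ has welfare less than $\opt-\gamma m$. Fix an optimal allocation $(S_t)_{t\in T}$, and reward deviations from it by defining the gross substitutes valuations
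\[
v'_t(X)\coloneqq v_t(X)+\gamma|X-S_t|.
\]
Let $(S'_t)_{t\in T}$ be an optimal allocation of the perturbed market, and let $\pi'$ be the vector that Theorem~\ref{thm:GS} provides for this market. The perturbation increases the welfare of any allocation by an amount between $0$ and $\gamma m$. Therefore $(S'_t)_{t\in T}$ is optimal in the original market as well, and $\pi'(s)\geq\pi(s)-\gamma m$ for every item $s$.

Let $R$ be the common part of the two allocations. Set $Q\coloneqq\{s\in R\mid\pi'(s)\geq\gamma\}$ and $q\coloneqq\pi'-\gamma\chi_Q$. We show that $Q\subseteq\ess(q)$ in the original market. Fix a buyer $t$, and let $Q_t\coloneqq Q\cap S_t\subseteq S'_t$. By Theorem~\ref{thm:GS}, $S'_t$ is a demand set for $v'_t$ at $\pi'$. Equivalently, it is a demand set for $v_t$ at $\pi'-\gamma\chi_{S-S_t}$. We have
\[
q+\gamma\chi_{Q_t}=\pi'-\gamma\chi_{Q-S_t}\geq\pi'-\gamma\chi_{S-S_t},
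\]
with equality on $Q_t$. By the gross substitutes property, $v_t$ has a demand set $D\supseteq Q_t$ at $q+\gamma\chi_{Q_t}$. When the prices are lowered to $q$, the utility of $D$ grows by $\gamma|Q_t|$, while that of a bundle not containing $Q_t$ grows by less. Thus every demand set of $t$ at $q$ contains $Q_t$, as required.

By~\eqref{eq:ess}, we get $g(q)\geq q(Q)\geq\pi'(R)-\gamma|R|\geq\pi(R)-\gamma m(m+1)$.
\end{proof}

The second pricing lemma shows that the items outside the common part provide a gain over one half.

\begin{lem}\label{lem:two}
If there are two optimal allocations with common value $W$, then there is a secure vector $q\in\R_+^S$ with
\[
g(q)\geq q(S)\geq\frac{\opt}{2}+\frac{\opt-W}{36}.
\]
Given the two allocations, $q$ can be computed in polynomial time.
\end{lem}
\begin{proof}
For each buyer $t$, order $S_t$ and $S'_t$ so that both orderings start with the same ordering of $R_t$. For $s\in S_t$, let $w(s)$ be the marginal value of $s$ for $t$ with respect to the items preceding it in $S_t$. Define $w'$ in the same way from the sets $S'_t$. Then $w(S)=w'(S)=\opt$, the two vectors agree on $R$, and $w(R)=W$. By submodularity, $w(X)\leq v_t(X)$ for $X\subseteq S_t$, and $w'(X)\leq v_t(X)$ for $X\subseteq S'_t$.

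Fix a set $I\subseteq T$, to be specified later. Let $(A_t,B_t)\coloneqq(S_t,S'_t)$ if $t\in I$, and $(A_t,B_t)\coloneqq(S'_t,S_t)$ otherwise. We use the bundles $A_t$ to define secure prices, and the bundles $B_t$ to show that these can be raised. Let $k(s)\in\{0,1,2\}$ be the number of bundles $A_t$ that contain $s$. Then $s$ is contained in exactly $2-k(s)$ of the bundles $B_t$. For $s\in S_t\cap S'_{t'}$, define
\[
a(s)\coloneqq\chi_I(t)\,w(s)+\chi_{T-I}(t')\,w'(s)\qquad\text{and}\qquad p(s)\coloneqq\frac{a(s)}{k(s)+1}.
\]
By Lemma~\ref{lem:sub}, the function $f(Z)\coloneqq\sum_t u_t^p(Z\cap(S_t\cup S'_t))$ is submodular. Furthermore,
\begin{align*}
f(Z)&\geq\sum_{t\in T}\bigl(v_t(Z\cap A_t)-p(Z\cap A_t)\bigr)\geq\sum_{s\in Z}\bigl(a(s)-k(s)p(s)\bigr)=p(Z)\quad\text{for }Z\subseteq S,\\
f(S)&\geq\sum_{t\in T}v_t(B_t)-\sum_{s\in S}(2-k(s))p(s).
\end{align*}
Apply Theorem~\ref{thm:edmonds} to $f$ and $p$, let $y\geq p$ be the vector obtained, and set $q\coloneqq(2p+y)/3\geq p$. Each item belongs to at most two of the sets $S_t\cup S'_t$. Hence, for every $Z\subseteq S$,
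\[
U^q(Z)\geq f(Z)-2\bigl(q(Z)-p(Z)\bigr)\geq y(Z)-2q(Z)+2p(Z)=q(Z),
\]
so $q$ is secure. Its total satisfies
\begin{equation}\label{eq:three}
3q(S)=2p(S)+f(S)\geq\sum_{t\in T}v_t(B_t)+\sum_{s\in S}\frac{k(s)}{k(s)+1}\,a(s).
\end{equation}

Now let $I$ be a uniformly random subset of $T$. The expectation of the first sum in~\eqref{eq:three} is $\opt$. An item $s\in R$ always contributes $w(s)/2$ to the second sum. An item $s\notin R$ has two different owners, so its expected contribution is
\[
\frac14\left(0+\frac{w(s)}2+\frac{w'(s)}2+\frac{2(w(s)+w'(s))}{3}\right)=\frac7{24}\bigl(w(s)+w'(s)\bigr).
\]
The expectation of the right-hand side of~\eqref{eq:three} is therefore
\[
\opt+\frac W2+\frac7{12}(\opt-W)=\frac32\opt+\frac{\opt-W}{12},
\]
and some $I$ attains at least this value. Each term of the right-hand side depends on at most two buyers, so such an $I$ can be found by the method of conditional expectations.
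\end{proof}

\section{Matroid rank and binary unit-demand markets}
\label{sec:unweighted}

\subsection{Matroid rank markets}

For matroid rank functions, the two pricing lemmas are already enough to beat one half.

\begin{thm}\label{thm:rank}
Every market with matroid rank valuations admits static prices that guarantee $\frac{19}{37}\opt$.
\end{thm}
\begin{proof}
Take an optimal allocation, choose a maximal independent subset of each bundle, and withhold all the other items. In the remaining market $\opt=|S|$. Hence $\pi(s)=1$ for every item, and all bundles of all optimal allocations are independent. Apply Lemma~\ref{lem:dual} with $\varepsilon=1/2$. As the welfare is always an integer, the resulting prices guarantee $|R|=W$. On the other hand, Lemma~\ref{lem:two} provides prices that guarantee $(19\,\opt-W)/36$. The larger of these two numbers is at least $\frac{19}{37}\opt$.
\end{proof}

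\subsection{Binary unit-demand markets}

In a binary unit-demand market, we say that $t$ \emph{likes} $s$ if $v_t(s)=1$. Here two optimal matchings covering the same items and buyers differ in alternating cycles, and we can benefit from the cycles and from the common part simultaneously. The digraph below and the alternation of cheap and expensive items come from~\cite{EFF}, where the alternation is applied to the paths of a path cover. The accounting is in the spirit of~\cite{EFFS}. The new ingredient is to alternate on cycles only, and to place the acyclic remainder between the cheap and the expensive items.

\begin{thm}\label{thm:binary}
Every binary unit-demand market admits static prices that guarantee $\frac{44}{81}\opt$, and they can be computed in polynomial time.
\end{thm}
\begin{proof}
Fix a maximum matching between the buyers and the items that they like, and withhold the unmatched items. Thus $\opt=|S|$, and each item $s$ has its own buyer $t_s$. Define a digraph on $S$ with an arc from $s$ to $s'\neq s$ whenever $t_s$ likes $s'$. Choose an inclusionwise maximal family of vertex-disjoint directed cycles, and let $R$ be the set of items not covered by them. The digraph induced by $R$ is acyclic.

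We define weights $\lambda$ on the items. On $R$, let $\lambda\equiv 5/9$. On an even cycle of the family, the weights are $4/9$ and $2/3$ alternately. On an odd cycle $s_1,\dots,s_\ell$, let $\lambda(s_1)=11/27$ and $\lambda(s_2)=5/9$, and for $i\geq3$ let $\lambda(s_i)$ be $2/3$ if $i$ is odd and $4/9$ if $i$ is even. The weight of a cycle of length $\ell$ is $5\ell/9$ in the even case, and $5\ell/9-1/27\geq44\ell/81$ in the odd case. Hence $\lambda(S)\geq\frac{44}{81}|S|$.

Let $\sigma\colon S\to\{1,\dots,|S|\}$ be an ordering by non-decreasing weight in which $R$ precedes the other items of weight $5/9$, and every arc inside $R$ goes forward. Set $p(s)\coloneqq\lambda(s)+\sigma(s)/(4|S|)$. These prices lie strictly between $0$ and $1$ and increase along $\sigma$. So each buyer takes the first available item that she likes, if there is one, and nothing else.

Consider any run of the market, and let $Z$ be the set of unsold items. Let $r(t)\coloneqq1-\lambda(s)$ if $t$ buys $s$, and $r(t)\coloneqq0$ if she buys nothing. The welfare is $\lambda(S-Z)+r(T)$, so it suffices to prove that $r(T)\geq\lambda(Z)$. Note that
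\begin{equation}\label{eq:like}
r(t)\geq1-\lambda(s)\qquad\text{whenever $t$ likes an item $s\in Z$.}
\end{equation}

If $s\in Z\cap R$, then $t_s$ buys an item preceding $s$. This item is not in $R$, as the arcs inside $R$ go forward. Its weight is therefore at most $4/9$, and $r(t_s)\geq5/9=\lambda(s)$.

Now take a cycle of the family. For each item $s$ on it, $t_s$ likes both $s$ and its successor. These two items have different weights; call them $x$ and $y$, where $\lambda(x)<\lambda(y)$. Let $t_s$ offer $1-\lambda(y)$ to $y$ and $\lambda(y)-\lambda(x)$ to $x$. By~\eqref{eq:like}, her offers to unsold items add up to at most $r(t_s)$. Every item on the cycle receives two offers, and their sum is its weight:
\[
\frac23=\frac13+\frac13,\qquad\frac49=\frac29+\frac29,\qquad\frac59=\frac49+\frac19,\qquad\frac{11}{27}=\frac4{27}+\frac7{27}.
\]
Summing over $R$ and over the cycles gives $r(T)\geq\lambda(Z)$.
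\end{proof}

\begin{rem}
In the terminology of~\cite{EFF}, every bipartite graph with a perfect matching has an ordering of one vertex class under which greedy matching covers at least a $44/81$ fraction of the vertices, for every ordering of the other class.
\end{rem}

\section{Gross substitutes markets}
\label{sec:gs}

We now turn to the main result. The new difficulty is that $\pi(R)$ may be small even if the common value is close to $\opt$. We compare $\pi(s)$ with the highest price that would be secure if $s$ were the only item on sale. If $\pi(s)$ is noticeably lower for some item, then we fix the price of that item and apply induction. Otherwise, one of three explicit price vectors works.

\begin{thm}\label{thm:gs}
Every gross substitutes market admits static prices that guarantee $0.502\cdot\opt$, and they can be computed in polynomial time.
\end{thm}
\begin{proof}
Let $\rho\coloneqq0.502$ and $\theta\coloneqq(1-\rho)/\rho=249/251$. By Lemma~\ref{lem:cert}, it is enough to find $p\in\R_+^S$ with $g(p)\geq\rho\cdot\opt$. We use induction on $|S|$, the case $S=\emptyset$ being trivial.

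The \emph{break-even price} of an item $s$ is the number $c(s)\geq0$ satisfying
\begin{equation}\label{eq:c}
\sum_{t\in T}\bigl(v_t(s)-c(s)\bigr)^+=c(s).
\end{equation}
It exists and is unique, since the left-hand side is a continuous, non-negative and non-increasing function of $c(s)$.\footnote{Thresholds of this form are familiar from single-item prophet inequalities, see~\cite{SC}.} There are two cases.
\medskip

\noindent\textbf{Case 1.} There is an item $s$ with $\pi(s)\leq\theta\cdot c(s)$.

We define the \emph{reduced market} on $S-s$ by pretending that every buyer can buy a private copy of $s$ for $c(s)$. Formally, its valuations are
\[
\hat v_t(X)\coloneqq\max\{v_t(X),\ v_t(X+s)-c(s)\}-\bigl(v_t(s)-c(s)\bigr)^+\qquad\text{for }X\subseteq S-s.
\]
They are monotone and vanish on the empty set. We mark the quantities of the reduced market by hats. For a price vector $\hat p$ on $S-s$, let $p$ be its extension with $p(s)\coloneqq c(s)$. The demand sets for $\hat v_t$ at $\hat p$ are exactly the sets $D-s$, where $D$ is a demand set for $v_t$ at $p$. Hence $\hat v_t$ is gross substitutes.

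\begin{claim}\label{cl:reduce}
We have $\widehat{\opt}\geq\opt-\pi(s)-c(s)$, and $g(p)\geq c(s)+\hat g(\hat p)$ for every $\hat p\in\R_+^{S-s}$.
\end{claim}
\begin{proof}
As $\hat v_t(X)\geq v_t(X)-(v_t(s)-c(s))^+$, equation~\eqref{eq:c} gives $\widehat{\opt}\geq\opt(S-s)-c(s)$. This is the first inequality.

By the definition of $\hat v_t$ and by~\eqref{eq:c}, we have
\begin{equation}\label{eq:hat}
U^p(s)=c(s)\qquad\text{and}\qquad\hat U^{\hat p}(X)=U^p(X+s)-c(s)\quad\text{for }X\subseteq S-s.
\end{equation}
In particular, an item of $S-s$ is essential at $\hat p$ in the reduced market if and only if it is essential at $p$ in the original one. Take any $Z\subseteq S-\ess(p)$, and let $\hat Z\coloneqq Z-s$. Then $\hat Z$ is admissible in the minimum defining $\hat g(\hat p)$. If $s\in Z$, then by~\eqref{eq:hat},
\[
p(S-Z)+U^p(Z)=\hat p(S-s-\hat Z)+\hat U^{\hat p}(\hat Z)+c(s)\geq\hat g(\hat p)+c(s).
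\]
If $s\notin Z$, then $U^p(Z)\geq U^p(Z+s)-U^p(s)=\hat U^{\hat p}(\hat Z)$ by Lemma~\ref{lem:sub} and~\eqref{eq:hat}, while $p(S-Z)=c(s)+\hat p(S-s-\hat Z)$. The same bound follows.
\end{proof}

By induction, there is a vector $\hat p$ with $\hat g(\hat p)\geq\rho\cdot\widehat{\opt}$. The assumption of the case means that $\rho\cdot(\pi(s)+c(s))\leq c(s)$. Thus Claim~\ref{cl:reduce} gives
\[
g(p)\geq c(s)+\rho\cdot\bigl(\opt-\pi(s)-c(s)\bigr)\geq\rho\cdot\opt.
\]

\noindent\textbf{Case 2.} $\pi(s)>\theta\cdot c(s)$ for every item $s$.

In this case $\opt>0$. Apply Lemma~\ref{lem:dual} with $\varepsilon\coloneqq\opt/1000$, and let $R$ and $W$ be the common part and the common value of the two allocations obtained. The next claim provides the third price vector. It is useful when the break-even prices are low.

\begin{claim}\label{cl:markup}
There is a vector $q\in\R_+^S$ with $g(q)\geq2W-\frac83c(R)-\varepsilon$.
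\end{claim}
\begin{proof}
Choose $0<\gamma\leq\varepsilon/2$ smaller than every positive difference between the utilities of two bundles for the same buyer at prices $\frac43c$. Take any ordering $\sigma\colon S\to\{1,\dots,|S|\}$, and set
\[
q(s)\coloneqq\tfrac43c(s)+\gamma\cdot2^{-\sigma(s)}.
\]
The second term changes the price of any bundle by less than $\gamma$, and changes the prices of different bundles by different amounts. So each buyer $t$ has a unique demand set $D_t$ at $q$, and $\ess(q)=\bigcup_tD_t$. By Lemma~\ref{lem:sub},
\[
U^q(S)=\sum_{t\in T}u_t^q(D_t)\leq\sum_{t\in T}\sum_{s\in D_t}u_t^q(s)\leq\sum_{s\in\ess(q)}U^q(s).
\]
Let $s\in D_t$. Again by Lemma~\ref{lem:sub}, we have $u_t^q(s)\geq u_t^q(S)-u_t^q(S-s)>0$, that is, $v_t(s)>q(s)$. So if $c(s)$ is replaced by $q(s)$ on the left-hand side of~\eqref{eq:c}, then the term of $t$ drops by $q(s)-c(s)$, and no term grows. Therefore
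\[
U^q(s)\leq2c(s)-q(s)\leq\tfrac32q(s)-q(s)=\tfrac12q(s).
\]
Together with~\eqref{eq:ess}, these bounds give $g(q)\geq q(\ess(q))\geq2U^q(S)$. Finally,
\[
U^q(S)\geq\sum_{t\in T}\bigl(v_t(R_t)-q(R_t)\bigr)\geq W-\tfrac43c(R)-\gamma.\qedhere
\]
\end{proof}

\noindent\textbf{Subcase 2.1.} $W\leq0.928\cdot\opt$.

The vector of Lemma~\ref{lem:two} has certified value at least $(0.5+0.072/36)\cdot\opt=\rho\cdot\opt$.
\medskip

\noindent\textbf{Subcase 2.2.} $W>0.928\cdot\opt$ and $c(R)\leq0.5073\cdot\opt$.

The vector of Claim~\ref{cl:markup} has certified value at least $(1.856-1.3528-0.001)\cdot\opt=0.5022\cdot\opt$.
\medskip

\noindent\textbf{Subcase 2.3.} $W>0.928\cdot\opt$ and $c(R)>0.5073\cdot\opt$.

By the assumption of Case~2, we have $\pi(R)\geq\theta\cdot c(R)>0.5032\cdot\opt$. Hence the vector of Lemma~\ref{lem:dual} has certified value at least $0.5022\cdot\opt$.
\medskip

\begin{algorithm}[h!]
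\caption{Static prices for a gross substitutes market.}\label{alg:gs}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Gross substitutes valuations $v_t$ for $t\in T$.
\Statex \textbf{Output:} Prices $p$ that guarantee $0.502\cdot\opt$.
\While{the current market has an item $s$ with $\pi(s)\leq\theta\cdot c(s)$}
  \State Set $p(s)\coloneqq c(s)$, pass to the reduced market, and recompute $\opt$, $\pi$ and $c$.
\EndWhile
\If{some items remain}
  \State Apply Lemma~\ref{lem:dual} with $\varepsilon=\opt/1000$ to the current market, and compute $R$ and $W$.
  \If{$W\leq0.928\cdot\opt$}
    \State Price the remaining items by Lemma~\ref{lem:two}.
  \ElsIf{$c(R)\leq0.5073\cdot\opt$}
    \State Price the remaining items by Claim~\ref{cl:markup}.
  \Else
    \State Price the remaining items by Lemma~\ref{lem:dual}.
  \EndIf
\EndIf
\State \textbf{return} $p$
\end{algorithmic}
\end{algorithm}

This completes the induction. Algorithm~\ref{alg:gs} summarizes the construction, and it remains to bound its running time. Let $m$ be the original number of items. Once the prices of a set $A$ have been fixed in the loop, the current valuation of $t$ is
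\[
X\mapsto\max\{v_t(X\cup Y)-p(Y)\mid Y\subseteq A\}-u_t^p(A).
\]
Both terms are obtained by computing a demand set for $v_t$. For the first one, the prices are $0$ on $X$, $p$ on $A$, and prohibitive elsewhere; the second one is the case $X=\emptyset$. Thus every market that arises has polynomial-time value oracles, and $\opt$, $\pi$ and the perturbed solutions in Lemma~\ref{lem:dual} can be computed.

By~\eqref{eq:c}, a break-even price is the sum of the $j$ largest current values of the item divided by $j+1$, for some $j\leq|T|$. Hence, at any time, the current values and break-even prices have a common denominator $N\leq(|T|+1)^m$. In Case~2 we have $\opt\geq1/N$, so $\gamma\coloneqq1/(2000Nm^2)$ is a valid choice both in Lemma~\ref{lem:dual} and in Claim~\ref{cl:markup}. All numbers therefore have polynomial size, and the theorem follows.
\end{proof}

\section{XOS markets}
\label{sec:xos}

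In this section we show that the guarantee of~\cite{FGL} cannot be improved for XOS buyers. In our market, almost every buyer has her own block of items, but may also settle for about half of any block. A buyer who has lost half of her block takes half of the next one, whose owner then does the same. The halves are the complements of hyperplanes over $\mathbb{F}_2$, a set system also used in~\cite{BR} for separating subadditive and XOS valuations. Its role here is to ensure that the leftover of a block is not attractive enough to stop the chain.

\begin{thm}\label{thm:xos}
For every $\varepsilon>0$, there is an XOS market in which no static prices guarantee $(1/2+\varepsilon)\cdot\opt$. Consequently, the best ratio for XOS markets is exactly $1/2$.
\end{thm}
\begin{proof}
Let $d\geq2$, let $h\coloneqq2^{d-1}$, and let $n$ be odd. The items form $n$ disjoint \emph{blocks} $S_1,\dots,S_n$, each a copy of $\mathbb{F}_2^d-\{0\}$. A \emph{half} is a subset of a block of the form $\{z\mid\langle y,z\rangle=1\}$, where $y\neq0$. A block has $2h-1$ items and $2h-1$ halves. Each half has $h$ items, and each item lies in $h$ halves. The symmetric difference of two distinct halves of a block is again a half.

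The buyers are $h$ \emph{guests} and $n$ \emph{owners} $t_1,\dots,t_n$. The \emph{options} of a guest are all the halves of all the blocks. The options of $t_i$ are the same sets together with $S_i$. The value of $X$ for a buyer is the maximum of $|X\cap K|$ over her options $K$. These valuations are XOS, and $\opt=n(2h-1)$. We show that for any prices there is a run in which every buyer gets value at most $h$. This proves the theorem, since $\frac{(n+h)h}{n(2h-1)}<1/2+\varepsilon$ if first $d$ and then $n$ is chosen large enough.

Fix $p\in\R_+^S$, and let $x(s)\coloneqq(1-p(s))^+$. At any moment, the \emph{surplus} of a set is the sum of $x$ over its unsold items. The maximum utility of a buyer is the largest surplus of an option $K$ of hers, and it is attained by the set of unsold items $s\in K$ with $x(s)>0$. All purchases in our run will be of this form, and we say that the buyer \emph{takes} $K$. Taking a half gives value at most $h$. So does taking a block of which a half has already been taken.

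Let $H_i$ be a half of $S_i$ maximizing $x(H_i)$, and let $\beta_i\coloneqq x(H_i)$. By symmetry, we may assume that $\beta_1\geq\dots\geq\beta_n$.

\begin{claim}\label{cl:half}
For every $i$, we have
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item $x(S_i-H_i)\leq(1-1/h)\beta_i$, and in particular $x(S_i)\leq2\beta_i$, \label{it:a}
\item $x(H-H_i)\leq\beta_i/2$ for every half $H$ of $S_i$. \label{it:b}
\end{enumerate}
\end{claim}
\begin{proof}
Summing over the halves of $S_i$ gives $h\cdot x(S_i)\leq(2h-1)\beta_i$, which implies~\ref{it:a}. For~\ref{it:b}, we may assume that $H\neq H_i$. Then $H\triangle H_i$ is a half, and so $x(H\triangle H_i)\leq x(H_i)$. This means that $x(H-H_i)\leq x(H\cap H_i)$, whence $x(H-H_i)\leq x(H)/2\leq\beta_i/2$.
\end{proof}

Let $a$ be the smallest index with $\beta_a\leq2\beta_{n+1-a}$, and let $b\coloneqq n+1-a$. The index $(n+1)/2$ satisfies the inequality, so $a\leq b$. The run starts with rounds $i=1,\dots,b$. At the beginning of round $i$, the halves $H_1,\dots,H_{i-1}$ will have been taken, and the blocks $S_i,\dots,S_n$ will be untouched. Under these conditions,
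\begin{equation}\label{eq:round}
\text{every half of a block $S_j$ with $j\geq\min\{a,i\}$ has surplus at most $\beta_i$.}
\end{equation}
This is clear for $j\geq i$. For $a\leq j<i$, Claim~\ref{cl:half}\ref{it:b} bounds the surplus by $\beta_j/2\leq\beta_a/2\leq\beta_b\leq\beta_i$. Round $i$ consists of two steps.
\medskip

\noindent\textbf{Step 1.} As long as some block $S_j$ with $j<\min\{a,i\}$ has surplus greater than $\beta_i$, choose such a block of largest surplus, and let $t_j$ arrive and take $S_j$.

By~\eqref{eq:round} and the choice of $j$, this is a best option for her. She has not arrived before: during the rounds, owners of index less than $a$ arrive only in Step~1, and they leave their blocks with zero surplus. When the step ends, $H_i$ has the largest surplus among all halves.
\medskip

\noindent\textbf{Step 2.} One buyer arrives and takes $H_i$. She is selected as follows.
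\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $i<a$, then she is $t_{n+1-i}$. By Claim~\ref{cl:half}\ref{it:a} and the choice of $a$, her own block has surplus at most $2\beta_{n+1-i}<\beta_i$.
\item If $i>a$ and $\beta_i\geq(1-1/h)\beta_{i-1}$, then she is $t_{i-1}$. By Claim~\ref{cl:half}\ref{it:a}, her own block has surplus at most $(1-1/h)\beta_{i-1}\leq\beta_i$.
\item In all other cases, she is a guest who has not arrived yet.
\end{itemize}

In each case $H_i$ is a best option for the selected buyer. The first rule uses each of $t_{b+1},\dots,t_n$ exactly once, and the second uses each of $t_a,\dots,t_{b-1}$ at most once. A guest is needed in round $a$, and in each round $i$ with $a<i\leq b$ and $\beta_i<(1-1/h)\beta_{i-1}$. If there were at least $h$ rounds of the latter kind, then we would have $\beta_a>0$ and $\beta_b\leq(1-1/h)^h\beta_a<\beta_a/2$, contradicting the choice of $a$. Thus $h$ guests are enough.

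After round $b$, the remaining buyers arrive in any order, and each takes a best option. Every remaining owner $t_j$ has $j\leq b$, so $H_j$ has already been taken. Hence no buyer gets value greater than $h$ in the whole run.
\end{proof}

\section{Conclusions and open problems}

Under complete information, static prices beat one half by an absolute constant in gross substitutes markets, and they cannot do so in XOS markets. The positive result rests on a dichotomy derived from a perturbed dual solution: an item either keeps its owner in two optimal allocations and can be sold at almost its dual price, or it has two owners whose competition supports a higher secure price.

The exact ratio remains unknown for unit-demand and gross substitutes markets, where it lies in $[0.502,2/3]$, and for max-min greedy matching, where it lies in $[44/81,2/3]$. We do not expect our lower bounds to be tight. We also do not know whether one half can be beaten for submodular valuations, which lie between the classes of Theorems~\ref{thm:gs} and~\ref{thm:xos}. Both Lemma~\ref{lem:sub} and Theorem~\ref{thm:GS} fail for them, so our method does not apply directly.

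\end{document}
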